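\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sep}{{\rm sep}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SB}{\mathbf{SB}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
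\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}

\title{Birational geometry of complete homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete variety, homogeneous under a semisimple group $G$ over a
perfect field of characteristic $p>0$. Brion, Maccan and Srimathy asked whether
$X$ is birational to the twisted flag variety obtained by reducing its geometric
stabilizers. We show that these two varieties are always stably birational. For
$p\geq 5$, we show that they are birational if $G$ has type $B$, $C$,
non-trialitarian $D$, inner $E_6$, $F_4$ or $G_2$, and in the other types under a
congruence on $p$. For faithful actions of absolutely simple groups, this leaves
only type $A$ and one family in type $E_8$. The proofs rest on two results over
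arbitrary fields: the Frobenius twists of a semisimple group are eventually
periodic, with an explicit period; and in characteristic different from $2$,
twisted flag varieties of opposite types are birational. In inner type $A$, the
question is equivalent to a case of the generalized Amitsur conjecture, which
remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a semisimple group over a field $k$ of characteristic $p>0$. Following
Brion, Maccan and Srimathy \cite{BMS}, we call a complete homogeneous $G$-variety
$X$ a \emph{twisted parabolic variety}, and a \emph{twisted flag variety} if its
geometric stabilizers are smooth. Replacing these stabilizers with their reduced
subgroups gives a twisted flag variety $\widehat X$, together with a purely
inseparable morphism $\widehat X\to X$. Infinitely many $G$-varieties $X$ share
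the same $\widehat X$, and their projective geometry varies widely. This paper is
about their function fields.

For $k$ perfect, \cite[Question 6.8]{BMS} asks whether twisted parabolic
$G$-varieties with the same $\widehat X$ are birational. If there is a rational
point, then all of them are rational. Otherwise the question has an arithmetic
content. For example, if $\widehat X$ is the Severi--Brauer variety $\SB(A)$ of a
central simple algebra $A$, we may take for $X$ its Frobenius twist
$\SB(A^{(1)})$, and $[A^{(1)}]=p[A]$ in the Brauer group. As noted in
\cite[Remark 6.9]{BMS}, we then meet Amitsur's conjecture \cite{Amitsur}:
Severi--Brauer varieties of the same dimension should be birational whenever
their classes generate the same subgroup.

This conjecture is known for solvable crossed products \cite{Roquette}, for the
classes $[A]$ and $-[A]$, for $[A]$ and $2[A]$ in odd degree \cite{Tregub}, and,
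by recent work of Koll\'ar \cite{Kollar}, when the degree is not a prime power.
Krashen \cite{Krashen} extended the conjecture to the twisted Grassmannians
$\SB_r(A)$, and proved it there for $[A]$ and $-[A]$. All these results concern
groups of inner type $A$. Here we treat groups of every type.

\medskip
\noindent\textbf{Over a perfect field.}
The stable form of the question has a positive answer, with no restriction on the
group or on the characteristic.

\begin{theoremA}[Theorem \ref{thm:stable}]
Let $X$ be a twisted parabolic variety of dimension $d$ over a perfect field $k$.
Then $X\times\bP^d$ is birational to $\widehat X\times\bP^d$.
\end{theoremA}

In particular, $X$ and $\widehat X$ acquire rational points over the same
extensions of $k$. For perfect extensions, this is
\cite[Proposition 2.12]{BMS}. Our main result removes the factor $\bP^d$. We
state it here for an absolutely simple group and $p\geq5$.

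\begin{theoremA}[Theorems \ref{thm:bir} and \ref{thm:faithful}]
Let $G$ be an absolutely simple adjoint group over a perfect field of
characteristic $p\geq5$, and $X$ a twisted parabolic $G$-variety. Then $X$ is
birational to $\widehat X$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $G$ has type $B_n$, $C_n$, ${}^{1,2}D_n$, ${}^1E_6$, $F_4$ or $G_2$.
\item $G$ has type ${}^{3,6}D_4$, ${}^2E_6$ or $E_7$ and $p\equiv\pm1\pmod{12}$,
or $G$ has type $E_8$ and $p\equiv\pm1\pmod{60}$.
\item $G$ has type ${}^iA_n$ with underlying algebra $A$, and $p\equiv\pm1$
modulo $i\exp(A)$.
\item $G$ acts faithfully on $X$, and has type other than $A_n$ and $E_8$.
\end{enumerate}
\end{theoremA}

Faithful actions in type $E_8$ are covered as well, except for one family when
$p\equiv\pm5\pmod{12}$.

\medskip
\noindent\textbf{Frobenius twists.}
The variety $X$ is built from flag varieties of the Frobenius twists $G^{(m)}$ and
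of their Levi subgroups, taken over function fields. So we need to compare these
twists over fields that may be imperfect. The following result plays the role of
the formula $[A^{(m)}]=p^m[A]$.

\begin{theoremA}[Theorem \ref{thm:period}]
Let $G$ be an absolutely simple adjoint group over a field of characteristic
$p>0$, and $e(G)$ the integer given in Table \ref{tab:e}. If
$p^a\equiv\pm p^b\pmod{e(G)}$, then $G^{(a)}\simeq G^{(b)}$.
\end{theoremA}

The proof reduces the structure group to the normalizer of a maximal torus, as in
\cite{CGR}, and then uses a cochain introduced by Langlands and Shelstad
\cite{LS}. Orders of torsors under tori were studied by Merkurjev
\cite{Merkurjev}. Analogues of $[A]\mapsto m[A]$ for reductive groups over number
fields appear in \cite{BR}.

\medskip
\noindent\textbf{Opposite flag varieties.}
When the sign in Theorem C is negative, the isomorphism acts on the Dynkin diagram
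by the opposition involution. This is dealt with by our next result.

\begin{theoremA}[Theorem \ref{thm:opposite}]
Let $G$ be a semisimple group over a field of characteristic different from $2$.
Any two twisted flag varieties of $G$ of opposite types are birational.
\end{theoremA}

This applies, for instance, to a twisted Cayley plane and its dual, and to the two
families of maximal isotropic ideals for an orthogonal involution of degree $4n+2$
and trivial discriminant. For twisted Grassmannians it is Krashen's theorem. His
proof cuts the variety of elements of $A$ of a given rank by an affine subspace.
We use the same idea, with a semisimple adjoint orbit in place of that variety.

\medskip
\noindent\textbf{Rational points and remaining cases.}
The introduction of \cite{BMS} also asks which twisted parabolic varieties over an
arbitrary field have a rational point. Proposition \ref{prop:points} answers this
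for those of Wenzel type, hence for all of them if $p\geq5$. We use it to check
that over an imperfect field, $X$ and $\widehat X$ need not be stably birational
even if $G$ acts faithfully on both (Example \ref{ex:imperfect}). This answers a
question in \cite[Remark 6.9]{BMS}.

We do not settle \cite[Question 6.8]{BMS} completely, and we obtain no new case of
Amitsur's conjecture. In inner type $A$, we show that the question is equivalent
to Krashen's conjecture for the classes $[A]$ and $p[A]$ in characteristic $p$
(Proposition \ref{prop:krashen}). We also leave open the unitary and exceptional
cases that Theorems \ref{thm:bir} and \ref{thm:faithful} do not cover.

\medskip
\noindent\textbf{Outline.}
Section \ref{sec:tpv} describes fibrations of twisted parabolic varieties and
gives the criterion for rational points. Theorems C and D are proved in Sections
\ref{sec:frob} and \ref{sec:opp}, which are independent of each other. They are
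combined in Section \ref{sec:perfect} to obtain Theorems A and B. Section
\ref{sec:typeA} deals with inner type $A$.

\medskip
\noindent\textbf{Notation and conventions.}
The ground field $k$ has characteristic $p>0$, except in Section \ref{sec:opp}. We
fix a separable closure $k^\sep$, with Galois group $\Gamma$. Varieties are
geometrically integral, and $X\sim Y$ means that $X$ and $Y$ are birational over
the ground field.

The center of $G$ acts trivially on twisted parabolic varieties, so we assume that
$G$ is \emph{adjoint}. Then $G$ is a product of Weil restrictions
${\rm R}_{k_i/k}(G_i)$, where $k_i/k$ is finite separable and $G_i$ is absolutely
simple. We call the $G_i$ the \emph{factors} of $G$.

Over $k^\sep$ we choose a maximal torus $T$ and a Borel subgroup $B\supset T$,
with roots $R\supset R^+\supset\Delta$ numbered as in Bourbaki. The group $\Gamma$
acts on $\Delta$ and $R^+$ by the $*$-action. This action commutes with the
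opposition involution $\iota=-w_0$. For a $\Gamma$-stable subset $J\subset\Delta$,
let $P^J\supset B$ be the smooth parabolic whose Levi subgroup has simple roots
$\Delta\setminus J$, and let $X_G^J$ be the corresponding twisted flag variety. Its
$k$-points are the smooth parabolic $k$-subgroups \emph{of type $J$}. By
\cite{BT}, any two of these are conjugate under $G(k)$; moreover, each has a split
unipotent radical and an opposite defined over $k$, of type $\iota(J)$. For a
smooth parabolic $Q$, we denote by $H_Q$ the adjoint group of $Q/R_u(Q)$.

The relative Frobenius $F^m:G\to G^{(m)}$ identifies the Dynkin diagrams of $G$
and $G^{(m)}$, compatibly with the $*$-action. We say that an isomorphism
$G^{(a)}\to G^{(b)}$ is \emph{direct} if it induces the identity of $\Delta$, and
\emph{opposite} if it induces $\iota$.

\section{Twisted parabolic varieties and their rational points}
\label{sec:tpv}

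\subsection{Wenzel functions}
We recall the classification from \cite[\S\S 4 and 6]{BMS}. A subgroup scheme
$P\supset B$ of $G_{k^\sep}$ is determined by its \emph{Wenzel function}
$\varphi:R^+\to\bN\cup\{\infty\}$. Here $\varphi(\gamma)=\infty$ if $P$ contains
the root subgroup $U_{-\gamma}$, and otherwise $P\cap U_{-\gamma}$ is the
$\varphi(\gamma)$-th Frobenius kernel of $U_{-\gamma}$. We write $P=P_\varphi$.

The space $G_{k^\sep}/P_\varphi$ descends to a $G$-variety $X_{G,\varphi}$ exactly
when $\varphi$ is $\Gamma$-invariant. This variety is unique, and every twisted
parabolic $G$-variety arises in this way. An inequality $\varphi\leq\psi$ gives an
equivariant morphism $X_{G,\varphi}\to X_{G,\psi}$. Put
\[
J(\varphi):=\{\alpha\in\Delta\mid\varphi(\alpha)<\infty\}.
\]
Then $X=X_{G,\varphi}$ satisfies $\widehat X=X_G^{J(\varphi)}$.

We say that $\varphi$ and $X_{G,\varphi}$ are \emph{of Wenzel type} if, for every
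$\gamma\in R^+$, the value $\varphi(\gamma)$ is the minimum of $\varphi$ on the
simple roots occurring in $\gamma$. Restriction identifies the functions of Wenzel
type with arbitrary maps $\Delta\to\bN\cup\{\infty\}$. There are no other Wenzel
functions if $p\geq5$, if $G$ is simply laced, or if $p=3$ and $G$ has no factor
of type $G_2$; see \cite[Remark 4.10]{BMS}.

\begin{lemma}\label{lem:fiber}
Let $\varphi$ be $\Gamma$-invariant and of Wenzel type.
\begin{enumerate}[\rm(i)]
\item If $\varphi\geq m$, then $X_{G,\varphi}=X_{G^{(m)},\varphi-m}$, where $G$
acts through $F^m$.
\item Let $J\subset\Delta$ be a $\Gamma$-stable subset on which $\varphi$
vanishes. Let $K/k$ be a field extension, and $Q\in X_G^J(K)$. Then the fiber of
$X_{G,\varphi}\to X_G^J$ at $Q$ is $X_{H_Q,\varphi'}$, where $\varphi'$ is the
restriction of $\varphi$ to $\Delta\setminus J$.
\end{enumerate}
\end{lemma}

\begin{proof}
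By the uniqueness recalled above, it suffices to compute Wenzel functions over a
separable closure. The map $F^m$ restricts to the $m$-th Frobenius on each root
subgroup. Thus $(F^m)^{-1}(P_{\varphi-m})=P_\varphi$, which proves (i).

In (ii) we may assume that $Q=P^J$, so that the fiber is $Q/P_\varphi$. The kernel
of $Q\to H_Q$ is contained in $B$. Hence $P_\varphi$ is the preimage of a subgroup
$P'\subset H_Q$, and the fiber is $H_Q/P'$. The root subgroups of the Levi subgroup
of $Q$ map isomorphically onto those of $H_Q$. So $P'$ has Wenzel function
$\varphi'$.
\end{proof}

\subsection{Rational points}
The existence of a rational point can be read off from the Tits indices of the
Frobenius twists of $G$.

\begin{proposition}\label{prop:points}
Let $k$ be arbitrary, and let $\varphi$ be $\Gamma$-invariant and of Wenzel type.
Put $J_m:=\{\alpha\in\Delta\mid\varphi(\alpha)\leq m\}$. Then $X_{G,\varphi}$ has
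a $k$-point if and only if, for every $m\geq0$, the group $G^{(m)}$ has a smooth
parabolic $k$-subgroup of type $J_m$.
\end{proposition}

\begin{proof}
Let $\psi$ be equal to $m$ on $J_m$ and to $\infty$ on the other simple roots.
Then $\varphi\leq\psi$, so $X_{G,\varphi}$ maps to
$X_{G,\psi}=X_{G^{(m)}}^{J_m}$. Thus the condition is necessary.

For the converse, we use induction on the rank. We may assume that
$J(\varphi)\neq\emptyset$, and then that $J_0\neq\emptyset$ by Lemma
\ref{lem:fiber}(i). Choose $Q\in X_G^{J_0}(k)$. A smooth parabolic $k$-subgroup of
$G^{(m)}$ of type $J_m$ lies in one of type $J_0$. After conjugation by
$G^{(m)}(k)$, it therefore lies in $Q^{(m)}$. Its image in $H_Q^{(m)}$ has type
$J_m\setminus J_0$. By induction and Lemma \ref{lem:fiber}(ii), the fiber at $Q$
has a $k$-point.
\end{proof}

\section{Frobenius twists of semisimple groups}
\label{sec:frob}

\subsection{Periodicity}
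In this subsection $G$ is absolutely simple, and $k$ is arbitrary. Define $e(G)$
by Table \ref{tab:e}. In type ${}^iA_n$, we denote by $k'/k$ the extension of
degree $i$ over which $G$ becomes inner, and by $A$ a central simple $k'$-algebra
such that $G_{k'}\simeq\PGL_1(A)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c}
type of $G$ & $e(G)$\\ \hline
${}^iA_n$ \ $(i=1,2)$ & $i\exp(A)$\\
$B_n$, $C_n$, ${}^{1,2}D_n$ & $4$\\
$G_2$, ${}^1E_6$, and $F_4$ if $p\geq5$ & $6$\\
${}^{3,6}D_4$, ${}^2E_6$, $E_7$, and $F_4$ if $p\leq3$ & $12$\\
$E_8$ & $60$
\end{tabular}
\medskip
\caption{The integer $e(G)$.}\label{tab:e}
\end{table}

\begin{theorem}\label{thm:period}
Let $a,b\geq0$. If $p^a\equiv p^b\pmod{e(G)}$, there is a direct isomorphism
$G^{(a)}\simeq G^{(b)}$. If $p^a\equiv-p^b\pmod{e(G)}$, there is an opposite one.
\end{theorem}

We first bound the Galois cohomology of a maximal torus.

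\begin{lemma}\label{lem:torus}
If $G$ is not of type $A$, then it has a maximal $k$-torus $T$ such that
$H^1(k,T)$ is killed by $e(G)$.
\end{lemma}

\begin{proof}
Let $T$ be any maximal $k$-torus. Since $G$ is adjoint, $X^*(T)$ is the root
lattice and $X_*(T)$ is the coweight lattice. Consider a finite subset
$\Omega\subset X^*(T)\times X_*(T)$, stable under the natural action of $\Gamma$.
Let $S$ be the quasi-trivial torus with character group $\bZ^\Omega$. We have
$k$-homomorphisms $T\to S\to T$, given by
\[
t\longmapsto(\chi(t))_{(\chi,\lambda)\in\Omega},\qquad
(u_{\chi,\lambda})\longmapsto\prod_{(\chi,\lambda)\in\Omega}\lambda(u_{\chi,\lambda}).
\]
As $H^1(k,S)=0$, their composition kills $H^1(k,T)$. If $\Omega$ is stable under
the Weyl group, then this composition commutes with an absolutely irreducible
action on $X^*(T)$. So it is the multiplication by an integer $N$, and taking
traces gives
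\[
N=\frac1{\dim T}\sum_{(\chi,\lambda)\in\Omega}\langle\chi,\lambda\rangle .
\]

First take for $\Omega$ the pairs $(\gamma,\gamma^\vee)$, where $\gamma$ runs over
the short roots in type $B_n$ and over the long roots otherwise. In types
$B_n$, $C_n$, $G_2$, $F_4$, $D_4$, $E_6$, $E_7$, $E_8$, we get respectively
\[
N=4,\ 4,\ 6,\ 12,\ 12,\ 24,\ 36,\ 60.
\]
In type ${}^{1,2}D_n$, the $2n$ pairs $\pm(2\varepsilon_j,\varepsilon_j)$ give
$N=4$. In types $E_6$ and $E_7$, identify weights and coweights by means of the
form for which roots have square length $2$. In type ${}^1E_6$, take the pairs
$(3\lambda,\lambda)$, where $\lambda$ runs over an orbit of $27$ minuscule weights.
These have square length $4/3$, so $N=18$. In type ${}^2E_6$ we take both orbits
and get $N=36$. In type $E_7$, the $56$ minuscule weights have square length $3/2$,
and the pairs $(2\lambda,\lambda)$ give $N=24$. Taking greatest common divisors
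proves the lemma, except in type $F_4$ with $p\geq5$.

In that case, $G$ is the automorphism group of an Albert algebra. Every Albert
algebra is a first or second Tits construction, and so $G$ contains a semisimple
$k$-subgroup of type $A_2\times A_2$; see \cite[\S 39]{KMRT}. Choose $T$ in this
subgroup, and let $\Omega$ consist of the pairs $(\gamma,\gamma^\vee)$ for its
twelve roots. The composition $T\to S\to T$ acts by $6$ on each of the two
orthogonal planes spanned by these roots. Hence it is the multiplication by $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Choose a maximal $k$-torus $T$ as in Lemma \ref{lem:torus}, or arbitrarily in type
$A$.

\smallskip
\emph{Step 1: cocycles.}
Let $G_0$ be the split adjoint $\bF_p$-group of the same absolute type as $G$.
Choose a pinning, with maximal torus $T_0$. It determines the Tits section
\[
n:\Aut(R)=W\rtimes\Aut(\Delta)\longrightarrow\Aut(G_0)(\bF_p).
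\]
A simple reflection is lifted to the image of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the
corresponding homomorphism $\SL_2\to G_0$. The elements of $W$ are lifted along
reduced expressions, and those of $\Aut(\Delta)$ to pinned automorphisms. By
\cite[Lemma 2.1.A]{LS}, we have
\begin{equation}\label{eqn:tits}
n(v)n(w)=c(v,w)\,n(vw),\qquad
c(v,w)=\prod_{\gamma>0,\ v^{-1}\gamma<0,\ (vw)^{-1}\gamma>0}\gamma^\vee(-1).
\end{equation}
This is an identity between $\bZ$-points of the simply connected Chevalley group,
so it holds in every characteristic.

The pair $(G,T)$ is the twist of $(G_0,T_0)$ by a cocycle
\[
z_\sigma=t_\sigma\,n(w_\sigma)\qquad(\sigma\in\Gamma),
\]
where $t_\sigma\in T_0(k^\sep)$ and $\sigma\mapsto w_\sigma\in\Aut(R)$ is a
homomorphism. We identify $T(k^\sep)$ with $T_0(k^\sep)$. The Galois action on
$T(k^\sep)$ then reads $\sigma\cdot\lambda(u)=(w_\sigma\lambda)(\sigma(u))$ for any
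cocharacter $\lambda$. Cochains and coboundaries in $T$ refer to this action. By
\eqref{eqn:tits}, the cocycle condition for $z$ becomes
\begin{equation}\label{eqn:dt}
t_\sigma\,(\sigma\cdot t_\tau)\,t_{\sigma\tau}^{-1}=c(w_\sigma,w_\tau).
\end{equation}

The group $G^{(m)}$ is the twist of $G_0$ by the image of $z$ under the $m$-th
power of the Frobenius endomorphism of $\Aut(G_0)$. This image is
$t_\sigma^{p^m}n(w_\sigma)$. Let $\theta$ be the Chevalley involution of $G_0$
which acts by inversion on $T_0$ and by inverse transpose on each of the above
copies of $\SL_2$. It commutes with every $n(w)$ and induces $\iota$ on the Dynkin
diagram. Conjugation by $\theta$ takes $t_\sigma^{p^m}n(w_\sigma)$ to
$t_\sigma^{-p^m}n(w_\sigma)$.

Put $N:=p^a-\epsilon p^b$, where $\epsilon=\pm1$ is the sign in the assumed
congruence. It now suffices to show that $(t_\sigma^N)$ is a coboundary. Indeed,
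the cocycles $t_\sigma^{p^a}n(w_\sigma)$ and $t_\sigma^{\epsilon p^b}n(w_\sigma)$
are then cohomologous via an element of $T_0(k^\sep)$, and such an element acts
trivially on the diagram.

\smallskip
\emph{Step 2: the Langlands--Shelstad cochain.}
Choose nonzero elements $a_\gamma\in k^\sep$, for $\gamma\in R$, such that
\[
a_{-\gamma}=-a_\gamma,\qquad\sigma(a_\gamma)=a_{w_\sigma\gamma}.
\]
If $p=2$, we take $a_\gamma=1$. If $p$ is odd, it suffices to choose $a_\gamma$ for
one root in each orbit of $\Gamma\times\{\pm1\}$. We take $1$ if $-\gamma$ is not
conjugate to $\gamma$. Otherwise the field of definition of $\gamma$ is quadratic
over that of $\{\pm\gamma\}$, and we take a nonzero element of trace zero in this
extension. Put
\[
I_\sigma:=\{\gamma>0\mid w_\sigma^{-1}\gamma<0\},\qquad
x_\sigma:=\prod_{\gamma\in I_\sigma}\gamma^\vee(a_\gamma).
\]

We check that $x$ satisfies \eqref{eqn:dt} as well. The element
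$\sigma\cdot x_\tau$ is the product of the $\beta^\vee(a_\beta)$ over the roots
$\beta$ with $w_\sigma^{-1}\beta>0$ and $w_{\sigma\tau}^{-1}\beta<0$. For
$\gamma>0$, consider the signs of $w_\sigma^{-1}\gamma$ and
$w_{\sigma\tau}^{-1}\gamma$. If they are $(+,+)$, $(-,-)$ or $(+,-)$, the roots
$\pm\gamma$ contribute $1$ to $x_\sigma(\sigma\cdot x_\tau)x_{\sigma\tau}^{-1}$. If
they are $(-,+)$, the contribution is
$\gamma^\vee(a_\gamma)\gamma^\vee(-a_\gamma)^{-1}=\gamma^\vee(-1)$. This is the
desired equality. Therefore
\[
\xi_\sigma:=t_\sigma x_\sigma^{-1}
\]
is a cocycle in $T$.

Next, we show that $(x_\sigma^2)$ is a coboundary. The half-sum $\rho^\vee$ of the
positive coroots is a cocharacter, since $G$ is adjoint, and it satisfies
$\rho^\vee-w_\sigma\rho^\vee=\sum_{\gamma\in I_\sigma}\gamma^\vee$. Put
$y:=\rho^\vee(-1)\prod_{\gamma>0}\gamma^\vee(a_\gamma)$. Then
\[
y\,(\sigma\cdot y)^{-1}
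=\prod_{\gamma\in I_\sigma}\gamma^\vee(-1)\,\gamma^\vee(a_\gamma)\,\gamma^\vee(-a_\gamma)
=x_\sigma^2 .
\]
If $p$ is odd then $N$ is even, and if $p=2$ then $x=1$. In both cases
$(x_\sigma^N)$ is a coboundary. As $e(G)$ divides $N$, it remains to show that
$e(G)$ kills the class of $\xi$ in $H^1(k,T)$.

\smallskip
\emph{Step 3: the order of $\xi$.}
Outside type $A$, we conclude by Lemma \ref{lem:torus}. In type ${}^iA_n$, we have
$T_{k'}\simeq{\rm R}_{E/k'}(\bG_m)/\bG_m$ for an \'etale $k'$-algebra $E$. Hence
the connecting map $H^1(k',T)\to\Br(k')$ is injective. Over $k'$, the formula
defining $x_\sigma n(w_\sigma)$ makes sense in $\SL_{n+1}$, and gives a cocycle
there by \eqref{eqn:tits} and Step 2. Lift each $\xi_\sigma$ to a diagonal matrix.
This lifts $z_\sigma=\xi_\sigma x_\sigma n(w_\sigma)$ as well, and the two lifts
have the same coboundary. So the connecting map takes $\xi$ to $\pm[A]$. Thus
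$\exp(A)$ kills the restriction of $[\xi]$ to $k'$. By corestriction, $i\exp(A)$
kills $[\xi]$.
\end{proof}

\subsection{Periodic and Frobenius-stable groups}
We return to an arbitrary adjoint semisimple group $G$.

\begin{definition}
We say that $G$ is \emph{periodic} if there is a direct isomorphism
$G\simeq G^{(m)}$ for some $m>0$. It is \emph{Frobenius-stable} if
$G=G_+\times G_-$, where there are a direct isomorphism $G_+\simeq G_+^{(1)}$ and an
opposite isomorphism $G_-\simeq G_-^{(1)}$. A factor $G_i$ is \emph{admissible} if
$p\equiv\pm1$ modulo the largest divisor of $e(G_i)$ prime to $p$.
\end{definition}

Note that $G_i$ is admissible whenever $e(G_i)$ divides $4$ or $6$.

\begin{corollary}\label{cor:periodic}
\begin{enumerate}[\rm(i)]
\item If $k$ is perfect, then $G$ is periodic.
\item If $G$ is periodic and its factors are admissible, then $G$ is
Frobenius-stable.
\end{enumerate}
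\end{corollary}

\begin{proof}
Frobenius twists commute with products and with Weil restriction along separable
extensions. Also, a direct isomorphism respects the decomposition into $k$-simple
groups. So we may assume that $G$ has a single factor, and apply Theorem
\ref{thm:period} to it.

(i) The powers of $p$ are eventually periodic modulo any positive integer. This
gives a direct isomorphism $G^{(a)}\simeq G^{(a+m)}$ for some $a\geq0$ and $m>0$.
Now apply base change by the $a$-th power of the inverse of the Frobenius of $k$.

(ii) By admissibility, there is a direct or opposite isomorphism
$G^{(a)}\simeq G^{(a+1)}$ for all large $a$. By periodicity, we may choose such an
$a$ with a direct isomorphism $G\simeq G^{(a)}$. Its twist is a direct isomorphism
$G^{(1)}\simeq G^{(a+1)}$. Composing the three gives the assertion.
\end{proof}

\begin{lemma}\label{lem:levi}
Let $K/k$ be a field extension, and $Q\subset G_K$ a smooth parabolic subgroup. If
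$G$ is periodic (resp.\ Frobenius-stable), then so is $H_Q$.
\end{lemma}

\begin{proof}
Frobenius twists commute with field extensions, so we may assume that $K=k$. It
suffices to show that a direct (resp.\ opposite) isomorphism $u:G\to G^{(m)}$ yields
a direct (resp.\ opposite) isomorphism $H_Q\to H_Q^{(m)}$.

If $u$ is direct, then $u(Q)$ and $Q^{(m)}$ have the same type. Composing $u$ with
an inner automorphism, we may assume that they are equal. Then $u$ induces the
required isomorphism.

If $u$ is opposite, choose a parabolic $k$-subgroup $Q^-$ opposite to $Q$. As
before, we may assume that $u(Q^-)=Q^{(m)}$. The common Levi subgroup $Q\cap Q^-$
identifies $H_Q$ with $H_{Q^-}$, so $u$ induces an isomorphism $H_Q\to H_Q^{(m)}$.
We compute its effect on the diagram over $k^\sep$. Choose opposite Borel subgroups
$B\subset Q$ and $B^-\subset Q^-$, meeting in $T$. After conjugation by an element
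of $Q^{(m)}$, the map $u$ takes $(T,B^-)$ to $(T^{(m)},B^{(m)})$. Since $u$ is
opposite, it then acts by $-1$ on $R$. In particular, it acts by $-1$ on the roots
of $H_Q$, and so induces the opposition involution of that group.
\end{proof}

\section{Flag varieties of opposite types}
\label{sec:opp}

In this section, $k$ is any field of characteristic different from $2$.

\begin{theorem}\label{thm:opposite}
For any $\Gamma$-stable subset $J\subset\Delta$, we have
$X_G^J\sim X_G^{\iota(J)}$.
\end{theorem}

\begin{proof}
Put $X:=X_G^J$ and $X':=X_G^{\iota(J)}$, and let $d$ be their common dimension. If
$k$ is finite, then $G$ is quasi-split and both varieties are rational. So we
assume that $k$ is infinite. We may also assume that $G$ is $k$-simple and
$J\neq\iota(J)$. Then the components of $\Delta$ have type $A$, $D$ or $E_6$, and
$J$ meets each of them in a subset that is not $\iota$-stable.

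Over $k^\sep$, let $P=P^J$, and let $P^-$ be its opposite containing $T$. Write
$L=P\cap P^-$, and let $U,U^-$ be the unipotent radicals of $P,P^-$, with Lie
algebras $\fu,\fu^-$. Put $\fg:=\Lie(G)$.

We claim that every root $\gamma=\sum n_\alpha\alpha$ of $U$ has a coefficient
$n_\alpha$, with $\alpha\in J$, that is nonzero in $k$. This is clear if all the
coefficients are at most $2$. Otherwise, $\gamma$ lies in a component of type $E_6$,
its coefficient at $\alpha_4$ is $3$, and its five other coefficients are $1$ or $2$.
One of these five simple roots lies in $J$, since $\iota$ fixes $\alpha_4$. This
proves the claim.

The families $(c_\alpha)_{\alpha\in J}$ in $k^\sep$ such that
$\sigma(c_\alpha)=c_{\sigma^*\alpha}$ for all $\sigma\in\Gamma$ form a
$k$-structure on $(k^\sep)^J$. They are Zariski dense, since $k$ is infinite. Let
$\varpi_\alpha^\vee$ denote the fundamental coweights. By the claim, we may choose
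such a family so that
\[
h:=\sum_{\alpha\in J}c_\alpha\,d\varpi_\alpha^\vee(1)\in\Lie(T)
\]
satisfies $d\gamma(h)\neq0$ for all roots $\gamma$ of $U$. The group $L$ fixes $h$,
as the cocharacters $\varpi^\vee_\alpha$ with $\alpha\in J$ are central in $L$.

The map $u\mapsto\Ad(u)h$ is an isomorphism of $U$ onto the affine subspace
$h+\fu$. Indeed, write $u=\prod u_\gamma(x_\gamma)$ as a product of elements of
root subgroups. By $T$-equivariance, the $\gamma$-coordinate of $\Ad(u)h-h$ is the
sum of $-d\gamma(h)x_\gamma$ and a polynomial in the $x_\delta$ with $\delta$ of
smaller height. So the map is triangular with nonzero diagonal coefficients.
Likewise, $U^-$ maps isomorphically onto $h+\fu^-$.

Let $Z\subset X\times X'$ be the open subvariety of pairs of opposite parabolics.
Over $k^\sep$ we have $Z=G/L$, with base point $(P,P^-)$. Consider the morphism
\[
\mu:Z\longrightarrow\fg,\qquad gL\longmapsto\Ad(g)h.
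\]
It is defined over $k$. Indeed, given $\sigma\in\Gamma$, choose
$g_\sigma\in G(k^\sep)$ which conjugates $(T,B)$ to $\sigma(T,B)$. Then $g_\sigma$
conjugates $(P,P^-)$ to $\sigma(P,P^-)$, and $\sigma(h)=\Ad(g_\sigma)h$ by the
condition on $(c_\alpha)$. So $\mu$ commutes with $\sigma$.

By the two preceding paragraphs, $({\rm pr}_1,\mu)$ identifies $Z$ with an affine
subbundle of $X\times\fg$, with fiber $\Ad(g)(h+\fu)$ at $gP$. In the same way,
$({\rm pr}_2,\mu)$ identifies $Z$ with an affine subbundle of $X'\times\fg$, with
fiber $\Ad(g)(h+\fu^-)$ at $gP^-$.

Since $k$ is infinite, there is a $k$-linear map $f:\fg\to k^d$ whose extension to
$k^\sep$ is bijective on both $\fu$ and $\fu^-$. Then $f$ is bijective on the
general fibers of both bundles. Thus the morphisms
\[
X\times\bA^d\xleftarrow{\ ({\rm pr}_1,f\mu)\ }Z
\xrightarrow{\ ({\rm pr}_2,f\mu)\ }X'\times\bA^d
\]
are birational. They have the same second component. So we obtain an isomorphism
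\emph{over $\bA^d$} between dense open subsets $V\subset X\times\bA^d$ and
$V'\subset X'\times\bA^d$. The image of $V$ in $\bA^d$ is open and nonempty, hence
contains a $k$-point. The fibers of $V$ and $V'$ at this point are isomorphic
nonempty open subsets of $X$ and $X'$.
\end{proof}

\section{Birational equivalences over a perfect field}
\label{sec:perfect}

\subsection{Stable birationality}
The following result holds for all Wenzel functions, including those that are
special to characteristics $2$ and $3$.

\begin{theorem}\label{thm:stable}
Let $X$ be a twisted parabolic $G$-variety of dimension $d$ over a perfect field
$k$.
\begin{enumerate}[\rm(i)]
\item Let $K/k$ be any field extension. If one of $X$ and $\widehat X$ has a
$K$-point, then both are rational over $K$.
\item We have $X\times\bP^d\sim\widehat X\times\bP^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $X=X_{G,\varphi}$ and $J=J(\varphi)$. By Corollary
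\ref{cor:periodic}(i), there is a direct isomorphism $G\simeq G^{(m)}$ for some $m$
larger than all the finite values of $\varphi$. Then $\varphi$ is bounded by the
function of Wenzel type that equals $m$ on $J$ and $\infty$ on $\Delta\setminus J$.
This gives $k$-morphisms
\[
\widehat X\longrightarrow X\longrightarrow X_{G^{(m)}}^J\simeq\widehat X .
\]
So our assumption implies that $\widehat X$ has a $K$-point $Q$. Its image
$x\in X(K)$ is fixed by $Q$. Let $Q^-$ be an opposite parabolic $K$-subgroup. Then
$R_u(Q^-)\cdot x$ is open in $X_K$. An orbit of a rational point under a split
unipotent group is an affine space \cite[Theorem 5]{Rosenlicht}. Hence $X_K$ is
rational, and the same argument applies to $\widehat X_K$.

(ii) Applying (i) to $K=k(X)$ and to $K=k(\widehat X)$, we see that both products
are birational to $X\times\widehat X$.
\end{proof}

\subsection{Reduction to Picard rank one}
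The next statement is formulated over varying ground fields, since its proof passes
to generic fibers.

\begin{proposition}\label{prop:devissage}
Let $\cC$ be a class of adjoint semisimple groups over fields of characteristic
$p$. Assume that every $G\in\cC$ satisfies the following.
\begin{enumerate}[\rm(a)]
\item For any smooth parabolic $Q$ of $G$ over an extension of its ground field,
$H_Q\in\cC$.
\item For any Galois orbit $\Omega\subset\Delta$ and any $m\geq0$, we have
$X_{G^{(m)}}^\Omega\sim X_G^\Omega$.
\end{enumerate}
Then $X\sim\widehat X$ for every $G\in\cC$ and every twisted parabolic $G$-variety
$X$ of Wenzel type.
\end{proposition}

\begin{proof}
We argue by induction on the rank. Write $X=X_{G,\varphi}$ and $J=J(\varphi)$. We
may assume that $J\neq\emptyset$. Let $m$ be the minimum of $\varphi$, and
$\Omega\subset\Delta$ an orbit on which it is attained. Let $\varphi'$ be the
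restriction of $\varphi$ to $\Delta\setminus\Omega$.

Put $K:=k(X_G^\Omega)$, and let $Q\in X_G^\Omega(K)$ be the generic point. The
generic fiber of $\widehat X\to X_G^\Omega$ is $X_{H_Q}^{J\setminus\Omega}$. On the
other hand, we have a $G^{(m)}$-equivariant morphism
\[
\pi:X=X_{G^{(m)},\varphi-m}\longrightarrow X_{G^{(m)}}^\Omega .
\]
By (b), we may identify the function field of its target with $K$, as an extension
of $k$. The generic point of the target then becomes a $K$-point, which is conjugate
to $Q^{(m)}$ under $G^{(m)}(K)$. By Lemma \ref{lem:fiber}, the generic fiber of $\pi$
is therefore $K$-isomorphic to
\[
X_{H_Q^{(m)},\varphi'-m}=X_{H_Q,\varphi'}.
\]
By (a) and induction, this variety is birational over $K$ to
$X_{H_Q}^{J\setminus\Omega}$. So $k(X)$ and $k(\widehat X)$ are isomorphic over $k$.
\end{proof}

\subsection{Birationality}

\begin{proposition}\label{prop:stablebir}
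Let $G$ be a Frobenius-stable group over any field of characteristic $p\geq3$. Then
$X\sim\widehat X$ for every twisted parabolic $G$-variety $X$ of Wenzel type.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:devissage} to the class of Frobenius-stable groups.
Condition (a) is Lemma \ref{lem:levi}. An orbit $\Omega$ lies in the diagram of $G_+$
or in that of $G_-$. Hence $X_{G^{(m)}}^\Omega$ is isomorphic to $X_G^\Omega$ or to
$X_G^{\iota(\Omega)}$, and (b) follows from Theorem \ref{thm:opposite}.
\end{proof}

\begin{theorem}\label{thm:bir}
Let $k$ be perfect of characteristic $p\geq3$, and assume that all the factors of $G$
are admissible. Then $X\sim\widehat X$ for every twisted parabolic $G$-variety $X$ of
Wenzel type. In particular, this holds if all the factors have type $B_n$, $C_n$,
${}^{1,2}D_n$, ${}^1E_6$, $F_4$ or $G_2$.
\end{theorem}

\begin{proof}
The group $G$ is Frobenius-stable by Corollary \ref{cor:periodic}, so Proposition
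\ref{prop:stablebir} applies. For the listed types, the prime-to-$p$ part of the
integer in Table \ref{tab:e} divides $4$ or $6$.
\end{proof}

For a faithful action, only the Frobenius twists of proper Levi subgroups are
involved. This lets us drop the congruence on $p$ in almost all exceptional cases.

\begin{theorem}\label{thm:faithful}
Let $k$ be perfect of characteristic $p\geq3$, and let $G$ be absolutely simple, not
of type $A$. Let $X=X_{G,\varphi}$ be of Wenzel type, with faithful $G$-action. Then
$X\sim\widehat X$, except possibly when $G$ has type $E_8$, $p\equiv\pm5\pmod{12}$,
and $\alpha_8$ is the only simple root at which $\varphi$ vanishes.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bir}, we may assume that $G$ has type ${}^{3,6}D_4$, ${}^2E_6$,
$E_7$ or $E_8$. Let $J_0$ be the set of simple roots at which $\varphi$ vanishes. It
is nonempty, since otherwise the Frobenius kernel of $G$ would act trivially on $X$.
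Put $K:=k(X_G^{J_0})$, let $Q\subset G_K$ be the generic parabolic, and put $H:=H_Q$.

By Lemma \ref{lem:fiber}, the generic fibers of $X$ and $\widehat X$ over $X_G^{J_0}$
are $Y$ and $\widehat Y$, where $Y$ is a twisted parabolic $H$-variety of Wenzel type.
The group $H$ is periodic, by Corollary \ref{cor:periodic}(i) and Lemma
\ref{lem:levi}. In view of Corollary \ref{cor:periodic}(ii) and Proposition
\ref{prop:stablebir}, it suffices to show that its factors are admissible.

The diagram of $H$ is the proper $\Gamma$-stable subset $\Delta\setminus J_0$. Recall
that a factor $\PGL_r(D)$, where $D$ is a division algebra of degree $s>1$, contributes
components of type $A_{s-1}$ to the anisotropic kernel. By Tits' tables \cite{Tits},
the components of type $A$ of an anisotropic kernel are all of type $A_2$ in
${}^1E_6$, all of type $A_1$ in $E_7$, and absent in $E_8$.

If $G$ has type ${}^{3,6}D_4$, then the factors of $H$ have type $A_1$ and are
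admissible.

If $G$ has type ${}^2E_6$, then the factors have type $A_1$, ${}^1A_2$, ${}^2D_4$,
${}^2A_3$ or ${}^2A_5$. The first three types are admissible. For the last two, apply
the above remark over the quadratic extension of $K$ over which $G$ becomes inner. It
shows that the underlying algebra has index $1$ or $3$. So the integer of Table
\ref{tab:e} divides $6$.

If $G$ has type $E_7$ or $E_8$, then the factors are inner. Those of type $A$ come from
algebras of index at most $2$, and hence are admissible. So are those of type $D$ or
$E_6$. A factor of type $E_7$ occurs only if $G$ has type $E_8$ and
$J_0=\{\alpha_8\}$. It is admissible unless $p\equiv\pm5\pmod{12}$.
\end{proof}

\section{Groups of inner type \texorpdfstring{$A$}{A}}
\label{sec:typeA}

Throughout this section, $p$ is any prime. Let $\cC_p$ be the class of products of
groups $\PGL_1(A)$, where the $A$ are central simple algebras of exponent prime to $p$
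over a field of characteristic $p$. It satisfies condition (a) of Proposition
\ref{prop:devissage}, since the algebras attached to a Levi subgroup of $\PGL_1(A)$
are Brauer equivalent to $A$. The Brauer group of a perfect field has no $p$-torsion,
so over such a field $\cC_p$ contains all adjoint groups of inner type $A$.

\subsection{Over a perfect field}

\begin{proposition}\label{prop:krashen}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item We have $X\sim\widehat X$ for every twisted parabolic variety $X$ under a group
of inner type $A$ over a perfect field of characteristic $p$.
\item We have $\SB_r(A)\sim\SB_r(A^{(1)})$ for every field $K$ of characteristic $p$,
every central simple $K$-algebra $A$ of exponent prime to $p$, and $0<r<\deg(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Iterating (ii) gives condition (b) of Proposition \ref{prop:devissage} for $\cC_p$,
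and hence (i).

Conversely, (i) gives a birational map between $\SB_r(A)$ and $\SB_r(A^{(1)})$ over
the perfect closure of $K$. This map is defined over $K^{1/p^m}$ for all large $m$.
Transporting it by the isomorphism $K^{1/p^m}\to K$, $x\mapsto x^{p^m}$, we obtain
$\SB_r(A^{(m)})\sim\SB_r(A^{(m+1)})$ over $K$. We may choose $m$ with $p^m\equiv1$
modulo $\exp(A)$. Then $A^{(m)}\simeq A$ and $A^{(m+1)}\simeq A^{(1)}$, which
gives (ii).
\end{proof}

For complete flags, no condition on the exponent is needed.

\begin{proposition}
Let $G\in\cC_p$, and let $X=X_{G,\varphi}$ with $J(\varphi)=\Delta$. Then
$X\sim\widehat X$.
\end{proposition}

\begin{proof}
We use induction on the rank. By \cite[Corollary 4.2]{BMS}, $X$ decomposes as a
product according to the factors of $G$. So we may assume that $G=\PGL_1(A)$, where
$A$ has degree $n$. Let $m$ be the minimum of $\varphi$, attained at $\alpha\in\Delta$.
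Compare the generic fibers of $X$ and $X_{G^{(m)}}^\Delta$ over
$X_{G^{(m)}}^{\{\alpha\}}$. By Lemma \ref{lem:fiber} and induction, they are
birational. Thus
\[
X\sim X_{G^{(m)}}^\Delta\sim\SB(A^{(m)})\times\bP^N,\qquad N=(n-1)(n-2)/2,
\]
and likewise $\widehat X\sim\SB(A)\times\bP^N$. If $n\leq3$, then $G^{(m)}\simeq G$
and we are done. Otherwise $N\geq n-1$. Each of $A$ and $A^{(m)}$ splits over the
function field of the Severi--Brauer variety of the other. Hence
\[
\SB(A^{(m)})\times\bP^{n-1}\sim\SB(A^{(m)})\times\SB(A)\sim\SB(A)\times\bP^{n-1},
\]
and the assertion follows.
\end{proof}

\subsection{Over an imperfect field}
Theorem \ref{thm:stable} needs the ground field to be perfect, even for faithful
actions.

\begin{example}\label{ex:imperfect}
Let $D$ be a central division $k$-algebra of degree $p$, and let
$G=\PGL_1(M_2(D))$, as in \cite[\S 8.2]{BMS}. Define $\varphi$ by
$\varphi(\alpha_p)=0$, $\varphi(\alpha_1)=1$, and $\varphi=\infty$ on the other simple
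roots. Put $X=X_{G,\varphi}$. Both $X$ and $\widehat X$ map equivariantly onto the
twisted Grassmannian $X_G^{\{\alpha_p\}}$, so $G$ acts faithfully on them.

This Grassmannian has a $k$-point, and $G^{(m)}$ is split for $m\geq1$. By Proposition
\ref{prop:points}, $X$ has a $k$-point. But $\widehat X$ has none, since it maps to
$\SB(M_2(D))$. By the Lang--Nishimura lemma, the existence of a rational point is a
stable birational invariant of smooth complete varieties. So $X$ and $\widehat X$ are
not stably birational.
\end{example}

\end{document}
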